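\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\X}{\mathcal X}
\newcommand{\V}{\mathcal V}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ques}[thm]{Question}
\newtheorem*{main}{Main Theorem}

\begin{document}
\title{On the connectedness of Hecke algebras of higher weight}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\T$ be the ring generated by the Hecke operators $T_n$, $(n,N)=1$, acting on the cusp forms of weight $k$ on $\Gamma_0(N)$. We prove that $\operatorname{Spec}\T$ is connected for all but finitely many pairs $(N,k)$ with $\T\neq0$. In particular, it is connected in every weight if $N>256$, or $N$ is even, or $N$ is not squarefree. The case $k=2$ is due to Mazur, whose proof relies on the Jacobian of the modular curve.
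\end{abstract}

\section{Introduction}
In this paper $N\geq1$ is an integer, $k\geq2$ is even, and $S_k(\Gamma_0(N))$ is assumed to be nonzero. Let $\T$ be the subring of its endomorphism ring generated by the $T_\ell$, where $\ell$ runs over the primes not dividing $N$. It is reduced, finite and free over $\Z$. Its homomorphisms to $\overline\Q$ correspond to the normalized newforms $f=\sum a_n(f)q^n$ of weight $k$, trivial character and level dividing $N$. We call these simply \emph{newforms}, and write $t(f)$ for the eigenvalue of $t\in\T$ on $f$. The topology of $\operatorname{Spec}\T$ is described by a graph.

\begin{defn}
The vertices of the congruence graph of level $N$ and weight $k$ are the Galois orbits of newforms. Two orbits are adjacent if they contain forms $f$ and $g$ such that, for some maximal ideal $\lambda$ of $\overline\Z$, we have $a_n(f)\equiv a_n(g)\pmod\lambda$ for all $n$ prime to $N$.
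\end{defn}

The vertices are the minimal primes of $\T$, and adjacent vertices are those lying in a common maximal ideal. So the graph is connected exactly when $\operatorname{Spec}\T$ is, that is, when $0$ and $1$ are the only idempotents of $\T$.

Mazur \cite[II, 10.6]{maz} proved connectedness for $k=2$ and $N$ prime. A nontrivial idempotent would split $J_0(N)$ as a principally polarized abelian variety, which is impossible for a Jacobian. This argument applies to $\T$ for every $N$ (see also \cite{djr}), but only in weight $2$. It leaves the following question.

\begin{ques}
Is $\operatorname{Spec}\T$ connected in every weight?
\end{ques}

The closest result that we know is due to Dieulefait and Pacetti \cite{dp}. Building on Mazur's argument, they join Hilbert newforms of arbitrary weights by chains of congruences. Their chains change the weight and the level, so they say nothing about a fixed $\T$. Our result is the following.

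\begin{main}
There is an absolute constant $k_0$ such that $\operatorname{Spec}\T$ is connected except possibly when $N$ is odd and squarefree, $3\leq N\leq255$, and $4\leq k<k_0$.
\end{main}

Thus Question 1.2 has a positive answer for all but finitely many pairs $(N,k)$. We do not settle the remaining pairs, and we know no counterexample among them. The operators $U_\ell$, $\ell\mid N$, cannot be included in general: on $S_2(\Gamma_0(28))$, $-U_2$ is a nontrivial idempotent. For prime $N>256$ they can be included, as we explain at the end of Section 2.

We need the following known fact.

\begin{lem}[Tate \cite{t}]
Let $f$ be a newform whose level is $1$ or a power of $2$, and let $\lambda\mid2$. Then $a_\ell(f)\equiv0\pmod\lambda$ for every prime $\ell$ not dividing the level of $f$.
\end{lem}

For odd $\ell$ this is Tate's theorem, applied to the mod $\lambda$ Galois representation of $f$. For $\ell=2$ and level $1$, recall that the cusp forms modulo $2$ are spanned by the powers $\Delta^j$, $j\geq1$, where $\Delta\equiv\sum_{n\geq1\text{ odd}}q^{n^2}$. The operator $T_2$ sends $\Delta^j$ to $\Delta^{j/2}$ or to $0$ according as $j$ is even or odd, so it is nilpotent.

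Lemma 1.3 settles the case $N=1$. The rest of the Main Theorem is contained in two statements.

\begin{thm}
Let $k\geq4$. If $N$ is even, or $N$ is not squarefree, or $N>256$, then $\operatorname{Spec}\T$ is connected.
\end{thm}

\begin{thm}
For every $N$ there is a constant $c_N>0$ with the following property for all large $k$. If $t\in\T$ and $|t(f)|\leq c_N2^{k/2}/k$ for all newforms $f$, then $t\in\Z$.
\end{thm}

Indeed, Theorem 1.5 rules out nontrivial idempotents in large weight at each of the finitely many levels left by Theorem 1.4. We prove the two theorems in Sections 2 and 3. Both proofs use that an idempotent of $\T$ is an orthogonal projection which preserves a lattice.

\section{Proof of Theorem 1.4}
In this section $N$ is as in Theorem 1.4 and $k=2m+2$ with $m\geq1$. We fix an idempotent $\epsilon\in\T$ and a polynomial $t$ in the $T_\ell$, with integer coefficients, which represents it.

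To each odd prime $p\mid N$ we attach a lattice $M$. Our reference for quaternion algebras is \cite{v}. Let $B$ be the quaternion algebra over $\Q$ ramified at $p$ and $\infty$, and let $\mathfrak P$ be the maximal ideal of the maximal order of $B_p$. Choose an order $R\subset B$ as follows. For $\ell\neq p$, $R_\ell$ consists of the matrices in $M_2(\Z_\ell)$ that are upper triangular modulo $N$. The order $R_p$ is maximal if $p^2\nmid N$, and is $\Z_p+\mathfrak P$ if $p^2\mid N$.

Let $G$ be the algebraic group $B^\times/\mathbb G_m$ and let $K$ be the image of $\widehat R^\times$ in $G(\mathbb A_f)$. Put
$$\V=G(\mathbb A_f)/K,\qquad \X=G(\Q)\backslash\V.$$
We call the elements of $\V$ vertices and the elements of the finite set $\X$ classes. A vertex $v=gK$ determines the order $R_v=B\cap g\widehat Rg^{-1}$, and its stabilizer in $G(\Q)$ is $\Gamma_v=R_v^\times/\{\pm1\}$. This group is cyclic, because $B$ is split at $2$ and $R_v$ is not a maximal order of discriminant $3$ \cite[\S11.5]{v}. For $\ell\nmid N$, the tree of $PGL_2(\Q_\ell)$ gives each vertex $\ell+1$ neighbors, which we call its $\ell$-neighbors.

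Let $V$ be the $\Q$-space of harmonic polynomials of degree $m$ on the trace zero part of $B$. It is a representation of $G$ with an invariant positive definite form, and $V\otimes\Q_\ell\cong\operatorname{Sym}^{2m}\otimes\det^{-m}$ for $\ell\neq p$. Every torus of $G$ fixes a nonzero vector of $V$. In particular $V^{\Gamma_v}\neq0$ for all $v$.

Choose a lattice $\Lambda\subset V$ such that $\Lambda_\ell$ is homothetic to $\operatorname{Sym}^{2m}\Z_\ell^2$ for $\ell\neq p$, and $\Lambda_p$ is stable under the compact group $G(\Q_p)$. For $v=gK$ put $\Lambda_v=V\cap g\widehat\Lambda$, and let
$$M=\{\phi:\V\to V\mid \phi(\gamma v)=\gamma\phi(v)\text{ and }\phi(v)\in\Lambda_v\text{ for all }\gamma\in G(\Q),\ v\in\V\}.$$
We give $M$ the inner product $\sum|\Gamma_v|^{-1}(\phi(v),\psi(v))$, with one term for each class. Then $M$ is the orthogonal direct sum of the lattices $M_x\cong\Lambda_v^{\Gamma_v}$ of functions supported on a single class $x=G(\Q)v$. The operators
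$$(*)\qquad (T_\ell\phi)(v)=\ell^m\sum_{u\text{ an $\ell$-neighbor of }v}\phi(u)\qquad(\ell\nmid N)$$
commute and are self-adjoint. They preserve $M$, since $\ell^m\Lambda_u\subset\Lambda_v$.

By the Jacquet--Langlands correspondence \cite{jl}, every system of eigenvalues on $M\otimes\mathbb C$ is that of a newform. Here we use that $m\geq1$, and that an irreducible representation of $B_p^\times$ trivial on $1+\mathfrak P$ has conductor dividing $p^2$. If $p^2\nmid N$, the newforms that occur are exactly those whose level is divisible by $p$. In all cases $\T$ acts on $M$, and $\epsilon$ acts as an orthogonal projection.

Formula $(*)$ also defines an operator on scalar-valued functions on $\X$, which we denote by $T_\ell^0$. For an integer polynomial $s$ in the $T_\ell$, let $s^0=(s^0_{xy})$ be the resulting integer matrix. The constant function is an eigenvector of $T_\ell^0$, with eigenvalue $\ell^m(\ell+1)$.

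Theorem 1.4 will be deduced from four propositions.

\begin{prop}
Suppose that $r=2$ and $N$ is even, or that $r=p$ and $p^2\mid N$. Then $\epsilon$ acts on $M$ as a scalar $c\in\{0,1\}$, and $t^0$ is congruent to the scalar matrix $c$ modulo $r$.
\end{prop}

\begin{prop}
If $N$ is odd and squarefree and $N>256$, then $\epsilon$ acts on $M$ as $0$ or $1$.
\end{prop}

\begin{prop}
Suppose that $p^2\mid N$. For every newform $f$ and every $\lambda\mid p$, there is a nonzero function $\X\to\overline\Z/\lambda$ on which each $T_\ell^0$ acts as $a_\ell(f)$.
\end{prop}

\begin{prop}
If $p$ is an odd prime and $S_k(SL_2(\Z))\neq0$, then there are a newform $g$ of level exactly $p$ and a prime $\lambda\mid2$ with $a_\ell(g)\equiv0\pmod\lambda$ for all primes $\ell\neq p$.
\end{prop}

\begin{proof}[Proof of Theorem 1.4]
We must show that $\epsilon(f)\in\{0,1\}$ does not depend on the newform $f$. If $p^2\mid N$ for some odd prime $p$, then Propositions 2.1 and 2.3 give $\epsilon(f)\equiv c\pmod\lambda$, so $\epsilon(f)=c$ for all $f$.

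Assume now that the odd part of $N$ is squarefree. By Proposition 2.1 or 2.2, for each odd $p\mid N$ there is a $c_p$ such that $\epsilon(f)=c_p$ whenever $p$ divides the level of $f$. Let $c_0\in\{0,1\}$ be the parity of the constant term of $t$. By Lemma 1.3, $\epsilon(f)=c_0$ whenever no odd prime divides the level of $f$. So it suffices to show that every $c_p$ equals $c_0$.

If $N$ is even, every $T_\ell^0$ kills the constant function modulo $2$. Hence $t^0$ acts on it as $c_0$ modulo $2$, and Proposition 2.1 gives $c_p=c_0$.

If $N$ is odd, let $w$ be its number of prime factors. By \cite[Theorem 1]{mar}, the number of newforms of level exactly $N$ is at least
$$\frac{k-1}{12}\,\varphi(N)-\Bigl(\frac14+\frac13\Bigr)2^w.$$
This is positive, since $N$ has a prime factor $\geq7$ and so $\varphi(N)\geq3\cdot2^w$. Therefore all the $c_p$ are equal. If there are no newforms of level $1$, we are done. Otherwise the form $g$ of Proposition 2.4 gives $c_p=\epsilon(g)=c_0$.
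\end{proof}

We turn to the propositions. The first one rests on two lemmas. Lemma 2.5 is a form of Eichler's theorem on orthogonal decompositions of definite lattices \cite{e}, and the argument follows Kneser \cite{kn}. Lemma 2.6 exploits a level that is a pro-$r$ group, a familiar source of congruences on definite groups (see for example \cite{fs}).

\begin{lem}
$\epsilon M_x\subset M_x$ for every class $x$.
\end{lem}
\begin{proof}
Call a nonzero $a\in M_x$ reduced if it is not a sum of two nonzero elements of $M_x$ with nonnegative inner product. In such a sum both terms are shorter than $a$. Hence the reduced elements generate $M_x$.

Let $a$ be reduced, and write $\epsilon a=b+b'$ with $b\in M_x$ and $b'\in\bigoplus_{y\neq x}M_y$. Since $\epsilon$ is an orthogonal projection,
$$0=(\epsilon a,a-\epsilon a)=(b,a-b)-(b',b').$$
So $(b,a-b)\geq0$, which forces $b=0$ or $b=a$. In both cases $b'=0$.
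\end{proof}

\begin{lem}
Let $r$ be as in Proposition 2.1 and let $s$ be an integer polynomial in the $T_\ell$. If $s^0_{xy}\not\equiv0\pmod r$, then the component $M_y\to M_x$ of $s$ is injective, and in particular nonzero.
\end{lem}
\begin{proof}
The factor $K_r$ of $K$ is a pro-$r$ group. Indeed, it is a quotient of $1+\mathfrak P$ if $r=p$, and of a group of matrices that are upper triangular modulo $2$ if $r=2$.

Let $v=gK$ and $v'=g'K$ represent $x$ and $y$. We have $(s\phi)(v)=\sum n_u\phi(u)$ with $n_u\in\Z$, where the vertices $u$ have the same $r$-component as $v$, because $r\mid N$. Also $s^0_{xy}=\sum_{u\in y}n_u$. For $u\in y$ write $u=\gamma_uv'$. Comparing $r$-components gives $\gamma_u=g_r\kappa_ug_r'^{-1}$ with $\kappa_u\in K_r$. So for $\phi\in M_y$,
$$(s\phi)(v)=g_r\Bigl(\sum_{u\in y}n_u\kappa_u\Bigr)g_r'^{-1}\phi(v')\qquad\text{in }V\otimes\Q_r.$$
In a suitable basis, $K_r$ acts on $\Lambda_r/r\Lambda_r$ by unipotent triangular matrices. The sum in parentheses is then triangular, with all diagonal entries equal to $s^0_{xy}$. Hence it is invertible on $\Lambda_r$. Finally, $M_y\neq0$ because $V^{\Gamma_{v'}}\neq0$.
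\end{proof}

\begin{proof}[Proof of Proposition 2.1]
By Lemmas 2.5 and 2.6, $t^0$ is diagonal modulo $r$. The constant function is an eigenvector, so $t^0$ is scalar modulo $r$. If this scalar is nonzero, Lemma 2.6 shows that the idempotent $\epsilon$ is injective on every $M_x$, so $\epsilon=1$ on $M$. If it is zero, the same argument for $1-t$ gives $\epsilon=0$ on $M$. Thus $t-c$ kills $M$ for some $c\in\{0,1\}$, and Lemma 2.6 gives $(t-c)^0\equiv0\pmod r$.
\end{proof}

For the proof of Proposition 2.2, assume that $N$ is odd and squarefree and $N>256$. Until the end of that proof, neighbor means $2$-neighbor. By Lemma 2.5 there are idempotents $E_v$ of $V^{\Gamma_v}$, preserving $\Lambda_v^{\Gamma_v}$, with $(\epsilon\phi)(v)=E_v\phi(v)$.

Let $S_v$ be the set of $\gamma\in G(\Q)$ which send some neighbor of $v$ to a neighbor of $v$, possibly the same one. It contains $\Gamma_v$ and the stabilizers of the three neighbors of $v$. We call $v$ \emph{special} if $S_v\neq\{1\}$.

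For neighbors $u$ and $v$, let $\gamma_1v,\dots,\gamma_jv$ be the distinct neighbors of $u$ in the class of $v$, with $\gamma_1=1$. All the $\gamma_i$ lie in $S_u$. Put $A_{uv}=\sum_i\gamma_i:V^{\Gamma_v}\to V^{\Gamma_u}$. Applying $\epsilon T_2=T_2\epsilon$ to functions supported on the class of $v$, we get
$$(**)\qquad E_uA_{uv}=A_{uv}E_v.$$

\begin{lem}
If $v$ is not special, then $E_v$ is $0$ or $1$, and $E_u=E_v$ for every neighbor $u$ of $v$.
\end{lem}
\begin{proof}
Here $\Gamma_v=\Gamma_u=1$ and $A_{vu}=1$, so $E_u=E_v$ by $(**)$. Thus $E=E_v$ preserves $\Lambda_v$ and the three lattices $\Lambda_u$.

Put $n=2m$, and identify $\Lambda_v\otimes\Z_2$ with the forms of degree $n$ in $\Z_2[X,Y]$. The neighbors of $v$ correspond to the linear forms $L=X,\ Y,\ X+Y$. If $u$ corresponds to $L$, and $L,L'$ is a basis of the linear forms, then
$$\Lambda_u\otimes\Z_2=\bigoplus_{j=0}^n2^{j-m}\Z_2\,L^{n-j}L'^j.$$
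So for $0\leq i\leq n$, the image of $\Lambda_v\cap2^{m-i}\Lambda_u$ in $\Lambda_v/2\Lambda_v$ is the space of multiples of $L^{n-i}$. The reduction of $E$ modulo $2$ preserves all these spaces, and hence their intersections. Therefore each $X^iY^{n-i}$ is an eigenvector, and so is each $X^i(X+Y)^{n-i}$.

Both $X^n$ and $X^iY^{n-i}$ occur in $X^i(X+Y)^{n-i}$ with coefficient $1$, so they have the same eigenvalue. Hence $E$ is scalar modulo $2$. Being idempotent, it is $0$ or $1$.
\end{proof}

\begin{lem}
Let $v$ be special.
\begin{enumerate}
\item There is a quadratic field $F\subset B$ such that $F^\times/\Q^\times$ contains $S_v$, and contains $S_u$ for every neighbor $u$ of $v$.
\item There is a neighbor $u$ of $v$ such that $\Gamma_u=1$ and $A_{uv}$ is the inclusion $V^{\Gamma_v}\subset V$. If $\Gamma_v=1$, then this $u$ is not special.
\end{enumerate}
\end{lem}
\begin{proof}
(1) An element of $S_v$ fixes $v$ away from $2$ and moves it a distance $0$ or $2$ in the tree at $2$. After scaling by a rational number, it is therefore represented by an element of $R_v$ of reduced norm $4$.

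Let $\alpha\in R_v$ represent a nontrivial element of $S_v$ in this way, and put $F=\Q(\alpha)$. Let $u$ be $v$ or a neighbor of $v$, and let $\beta\in R_u$ have norm $4$. Since $2R_u\subset R_v$, the commutator $\alpha(2\beta)-(2\beta)\alpha$ is a commutator of elements of $R_v$. For $\ell\mid N$ the ring $R_v\otimes\Z_\ell$ is commutative modulo its radical, and elements of the radical have norm divisible by $\ell$. So the norm of the commutator is divisible by $N$.

On the other hand, the square root of the reduced norm is multiplicative and satisfies the triangle inequality. So the norm of the commutator is at most $(2\cdot2\cdot4)^2=256<N$. The commutator therefore vanishes, and $\beta\in F$.

(2) Write $F\cap R_v=\Z[\delta]$. The image of $\delta$ in $R_v/2R_v\cong M_2(\F_2)$ is not scalar. The neighbors $u$ of $v$ correspond to the three lines in $\F_2^2$, and $\delta\in R_u$ exactly when $\delta$ preserves the corresponding line. So we can choose $u$ with $\delta\notin R_u$. The order $F\cap R_u$ contains $2\delta$ and agrees with $\Z[\delta]$ away from $2$. Comparing conductors, we get $F\cap R_u=\Z[2\delta]$. Its only units are $\pm1$, and $\Gamma_u\subset S_v$, so $\Gamma_u=1$ by (1).

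Suppose that $\gamma v$ is a neighbor of $u$. Then $\gamma\in S_u\subset F^\times/\Q^\times$, so $\delta\in R_{\gamma v}$. The image of $2\delta$ in $R_u/2R_u$ is nonzero and nilpotent, so it preserves only one line. As $2\delta$ lies in both $R_v$ and $R_{\gamma v}$, we get $\gamma v=v$. Thus $A_{uv}$ is the inclusion.

Finally, suppose that $u$ is special. Then $\Z[2\delta]$ contains an irrational element of norm $4$, so its discriminant has absolute value at most $16$. The discriminant of $\Z[\delta]$ is then $-3$ or $-4$, and $\Gamma_v\neq1$.
\end{proof}

\begin{proof}[Proof of Proposition 2.2]
We first show that every $E_v$ is scalar. If $\Gamma_v=1$, then $v$ or one of its neighbors is not special by Lemma 2.8(2), and Lemma 2.7 applies. If $\Gamma_v\neq1$, then $v$ is special. Take $u$ as in Lemma 2.8(2). Then $E_u$ is scalar by the case just treated, and $(**)$ shows that $E_v$ is its restriction.

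Now let $u$ and $v$ be any two neighbors. The set $S_u$ is trivial or lies in a torus, by Lemma 2.8(1). So it fixes a nonzero vector $a\in V$. Since $\Gamma_v\subset S_u$, we have $a\in V^{\Gamma_v}$, and $A_{uv}a$ is a positive multiple of $a$. By $(**)$, the scalars $E_u$ and $E_v$ are equal. The graph of $2$-neighbors on $\X$ is connected by strong approximation \cite[Chapter 28]{v}, so all the $E_v$ are equal.
\end{proof}

Proposition 2.3 is essentially a theorem of Serre \cite{s}. We recall his argument in order to keep track of the level and the central character.

\begin{proof}[Proof of Proposition 2.3]
Write $N=p^aN'$ with $p\nmid N'$. An ordinary elliptic curve has a canonical subgroup of order $p^a$. Evaluating $f$ at it and using the $q$-expansion principle \cite{ka}, we obtain a nonzero section $\bar f$ of $\omega^k$ over the ordinary locus of level $\Gamma_0(N')$ in characteristic $p$. Its $q$-expansion is $f$ modulo $\lambda$.

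The Hasse invariant has weight $p-1$ and has simple zeros, exactly at the supersingular points. Multiplication by it commutes with the $T_\ell$. So the product $h$ of $\bar f$ with a suitable power of the Hasse invariant, possibly a negative one, is regular at all supersingular points and nonzero at one of them. Its weight is congruent to $k$ modulo $p-1$.

Consider the triples $(E,C,\eta)$, where $E$ is supersingular, $C\subset E$ is cyclic of order $N'$, and $\eta$ is a nonzero differential, rational for the canonical $\F_{p^2}$-structure of $E$. By \cite{s}, they are classified by
$$B^\times\backslash\widehat B^\times/\Bigl((1+\mathfrak P)\prod_{\ell\neq p}R_\ell^\times\Bigr),$$
compatibly with isogenies of degree prime to $N$, where differentials are matched by pullback. The restriction of $h$ is a nonzero function on this set. Its sum over the $\ell+1$ quotients of a triple by subgroups of order $\ell$ is $\ell T_\ell h=\ell a_\ell(f)h$. The quotient by $E[\ell]$ is $(E,C,\eta/\ell)$, so the corresponding central element multiplies $h$ by $\ell^k$.

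The reduced norm and the map $\Q_{>0}\backslash\mathbb A_f^\times\cong\widehat\Z^\times\to\F_p^\times$ define an $\F_p^\times$-valued function $\nu$ on the same set. Inverting $\nu$ if necessary, we may assume that an $\ell$-isogeny multiplies it by $\ell$. Then $h\nu^{-k/2}$ is fixed by the central elements above. The center acts through a quotient of $\F_p^\times$, which these elements generate, so $h\nu^{-k/2}$ is a function on $\X$. The operator $T_\ell^0$ acts on it as $\ell^m\ell^{-k/2}\ell a_\ell(f)=a_\ell(f)$.
\end{proof}

\begin{proof}[Proof of Proposition 2.4]
Let $E_2,E_4,E_6$ be the Eisenstein series with constant term $1$, and let $\theta=q\,d/dq$. Put
$$H_4=\frac{E_4(z)-E_4(pz)}{240},\qquad H_6=-\frac{E_6(z)-E_6(pz)}{504}.$$
These are forms on $\Gamma_0(p)$ with integer coefficients, vanishing at $\infty$, and $H_4\equiv H_6\pmod2$. The Serre derivative $\theta H_4-\frac13E_2H_4$ has weight $6$. Its constant term at the cusp $0$ is $-(1-p^{-4})/720$, while that of $H_6$ is $-(1-p^{-6})/504$. Hence
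$$g_6=\theta H_4-\tfrac13E_2H_4-\frac{7p^2(p^2+1)}{10(p^4+p^2+1)}H_6$$
is a cusp form. The coefficient of $H_6$ is a $2$-adic unit, so
$$g_6\equiv\theta H_4\equiv\Delta(z)+\Delta(pz)\pmod2.$$

Let $d=\dim S_k(SL_2(\Z))$ and let $J$ be the power of $2$ with $d<J\leq2d$. Since $k-12d\in\{0,4,6,8,10,14\}$, we can write $k-6J=4a+6b$ with $a,b\geq0$. The oldforms and the form $g_6^JE_4^aE_6^b$ show that $S_k(\Gamma_0(p),\Z)\otimes\F_2$ contains the $2d+1$ series
$$\Delta(z)^j,\quad\Delta(pz)^j\quad(1\leq j\leq d),\qquad\Delta(z)^J+\Delta(pz)^J.$$

They are linearly independent. Indeed, let $W$ be the $\F_2$-span of $\Delta,\dots,\Delta^J$. It is the reduction of $S_{12J}(SL_2(\Z),\Z)$, so it is stable under $T_p$. A nontrivial relation would give a nonzero $h\in W$ with $h(pz)\in W$. Since
$$T_p\bigl(h(p^iz)\bigr)=h(p^{i-1}z)+h(p^{i+1}z)\qquad(i\geq1),$$
all the $h(p^iz)$ would lie in $W$. This is impossible, as their orders of vanishing are unbounded.

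By Lemma 1.3, every $T_\ell$ is nilpotent on $W$. So every $T_\ell$ with $\ell\neq p$ acts nilpotently on our $2d+1$ series. The localization of $S_k(\Gamma_0(p),\Z_2)$ at the ideal generated by $2$ and these $T_\ell$ therefore has rank at least $2d+1$. The oldforms span a space of dimension $2d$, so a newform of level $p$ occurs in this localization.
\end{proof}

Theorem 1.4 is now proved. When $N=p>256$ is prime, the proof also applies to the full Hecke algebra $\T[U_p]$ considered by Mazur. Up to sign, $U_p$ acts on $M$ as $p^m$ times the isometric involution given by a uniformizer of $B_p$. So an idempotent of $\T[U_p]$ is still an orthogonal projection of $M$ commuting with $T_2$, which is all that Proposition 2.2 uses. Moreover, $U_p$ is congruent to $1$ modulo $\lambda\mid2$ on the old eigenforms and on the form $g$ of Proposition 2.4.

\section{Proof of Theorem 1.5}
In this section $N$ is fixed, $k$ is large, and $C$ denotes various positive constants depending only on $N$. Replacing $f(z)$ by $f(z/N)$, we identify $S_k(\Gamma_0(N))$ with $S_k(\Gamma)$, where $\Gamma\subset SL_2(\Z)$ consists of the matrices that are lower triangular modulo $N$. Thus $a_n(g)$ is now the coefficient of $e^{2\pi inz/N}$. The elements of $\T$ are self-adjoint for the Petersson norm
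$$\|g\|^2=\int_{\Gamma\backslash\mathfrak H}|g|^2y^{k-2}\,dx\,dy.$$
Petersson norms of integral cusp forms of large weight, and their relation to congruences, have been studied by Chinburg, Guignard and Soul\'e \cite{cgs}. We need two direct estimates.

\begin{lem}
The hyperplane $a_1=0$ in $S_k(\Gamma)$ is spanned by forms $g$ with integer coefficients such that $\|g\|^2\leq C\bigl(\frac{kN}{8\pi e}\bigr)^k$.
\end{lem}
\begin{proof}
The cusp forms of all weights with rational coefficients and $a_1=0$ form a finitely generated graded module over $\Q[E_4,\Delta]$. Fix finitely many homogeneous generators $g_0$ with integer coefficients. The hyperplane is spanned by the products $g=g_0E_4^a\Delta^b$ of weight $k$.

The cusp $\infty$ of $\Gamma$ has width $N$, and every other cusp has width at most $N/2$. Since $a_1(g_0)=0$, it follows that $|(g_0|\gamma)(z)|\leq Ce^{-4\pi y/N}$ for all $\gamma\in SL_2(\Z)$ and all $z$ in the standard fundamental domain of $SL_2(\Z)$. On this domain $|\Delta|\leq1$ and $|E_4|\leq\exp(Ce^{-2\pi y})$. Hence
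$$y^k|(g|\gamma)(z)|^2\leq Cy^ke^{-8\pi y/N}\exp(Cke^{-2\pi y}).$$
For $y\geq\log k$ the last factor is bounded, and $y^ke^{-8\pi y/N}\leq\bigl(\frac{kN}{8\pi e}\bigr)^k$. For $y\leq\log k$ the right side is at most $(C\log k)^k$, which is smaller than $\bigl(\frac{kN}{8\pi e}\bigr)^k$ for large $k$. The lemma follows because $\Gamma\backslash\mathfrak H$ has finite hyperbolic area.
\end{proof}

\begin{lem}
Every $h\in S_k(\Gamma)$ satisfies $|a_1(h)|^2\leq Ck^2\bigl(\frac{kN}{4\pi e}\bigr)^{-k}\|h\|^2$.
\end{lem}
\begin{proof}
The region $0\leq x<N$, $y>1$ injects into $\Gamma\backslash\mathfrak H$. Put $y_0=kN/(4\pi)$. By Parseval's formula,
$$\|h\|^2\geq N|a_1(h)|^2\int_{y_0}^{y_0+1}y^{k-2}e^{-4\pi y/N}dy\geq Ne^{-4\pi/N}y_0^{k-2}e^{-k}|a_1(h)|^2.\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem 1.5]
Let $\rho=\max_f|t(f)|$. This is the operator norm of $t$. For $g$ as in Lemma 3.1, Lemma 3.2 gives
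$$|a_1(tg)|\leq C\rho\,k\,2^{-k/2}.$$
Take $c_N=1/(2C)$. If $\rho\leq c_N2^{k/2}/k$, the integer $a_1(tg)$ is zero. So $t$ preserves the hyperplane $a_1=0$. The difference of two newforms $f$ and $f'$ lies in this hyperplane, and therefore $t(f)=t(f')$. Thus $t$ is scalar. Since it preserves a lattice, $t\in\Z$.
\end{proof}

We close with a consequence of the Main Theorem for Hecke polynomials.

\begin{thm}
Suppose that $(N,k)$ is not one of the finitely many pairs excluded in the Main Theorem, and let $(n,N)=1$. If the characteristic polynomial of $T_n$ on $S_k(\Gamma_0(N))$ is a product $PQ$ of nonconstant monic polynomials in $\Z[X]$, then $P$ and $Q$ have a common factor modulo some prime.
\end{thm}
\begin{proof}
Otherwise their resultant is $\pm1$, so $AP+A'Q=1$ for some $A,A'\in\Z[X]$. The element $A(T_n)P(T_n)$ of $\T$ has eigenvalue $0$ on $f$ if $a_n(f)$ is a root of $P$, and eigenvalue $1$ if it is a root of $Q$. Both cases occur, so it is a nontrivial idempotent, contrary to the Main Theorem.
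\end{proof}

\end{document}
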